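# A short proof of Sentieri's brick-finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sentieri proved that an abelian length category with finitely many simple objects has finitely many bricks if and only if every torsion class is generated, and every torsion-free class is cogenerated, by a wide subcategory. We give a short proof from first principles. In place of Sentieri's exchange theorem for brick labels and his analysis of the Hasse quiver, we examine one torsion-free class, chosen maximal among those that are not finitely cogenerated.

## 1. Introduction

Let $\mathcal A$ be an abelian length category, that is, an essentially small abelian category in which every object has finite length. We assume no base field, no finiteness of Hom or Ext groups, and no projectives or injectives.

A *brick* is an object whose endomorphism ring is a division ring. Bricks and simple objects are counted up to isomorphism. A subcategory is *wide* if it is closed under kernels, cokernels and extensions. We write $\mathsf T(\mathcal X)$ and $\mathsf F(\mathcal X)$ for the smallest torsion class and the smallest torsion-free class containing $\mathcal X$.

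**Theorem** (Sentieri [S, Theorems 1.1 and 1.2]). *Suppose that $\mathcal A$ has finitely many simple objects. The following are equivalent.*

1. *$\mathcal A$ has finitely many bricks.*
2. *The bricks of $\mathcal A$ have bounded length.*
3. *For every torsion pair $(\mathbf u,\mathbf v)$ there are wide subcategories $\mathcal W,\mathcal W'$ with $\mathbf u=\mathsf T(\mathcal W)$ and $\mathbf v=\mathsf F(\mathcal W')$.*

The main theorem of [S] is (1)⇔(3), and the difficult implication is (3)⇒(1).

**Previous results.** For modules over a finite-dimensional algebra, (1)⇒(3) is due to Marks and Šťovíček [MS]. In that setting Angeleri Hügel and Sentieri [AS, Proposition 5.4] proved the converse from just one half of (3), and Schroll and Treffinger [ST] proved (1)⇔(2). For general length categories, Ringel [R2] characterised (1) by the condition that all torsion classes are finitely generated and all torsion-free classes are finitely cogenerated. Enomoto [E, Section 5] gave related criteria.

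To my knowledge, the only previous proof of (3)⇒(1) for length categories is the one in [S]. It uses results on monobricks [E], the lattice of torsion classes [DIRRT], brick labels [BCZ] and wide intervals [AP], and it has three stages:

- It constructs envelopes and covers, and from them a bijection between the labels at the two ends of a wide interval.
- It uses this bijection and Zorn's lemma to join every torsion class to $0$ by a finite path in the Hasse quiver.
- It applies König's lemma to the tree of these paths.

**What is new.** The contribution of this paper is a proof of (3)⇒(1) that needs none of those four bodies of results. It has no envelopes, label bijection, Hasse quiver or König's lemma. The new step is Proposition 2, which shows that under the hypotheses of the theorem, (3) excludes a maximal non-finitely-cogenerated torsion-free class. We also give a one-paragraph proof of the part of Ringel's criterion that we need.

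Beyond the basic formalism of torsion pairs, the only result we quote is Ringel's 1976 description of wide subcategories. It serves only to restate (3) in terms of bricks. We do not reprove the label bijection of [S] or its corollary on the regularity of the Hasse diagram.

**Ideas taken from elsewhere.** Lemma 1 is known: see [MS, Proposition 3.3] and [A] for (a) and (b), and [S, Lemma 2.8] for (c). Objects like our $K_i$ and $Q_i$ occur as intermediate steps in [S, Proposition 3.3]. Extremal torsion classes obtained by Zorn's lemma are used in [S] and [S′], and choosing a maximal non-finitely-generated object is Cohen's device from commutative algebra [C]. The argument for (2)⇒(3) follows [E] and [S, Theorem 5.6].

## 2. Conventions and a standard lemma

Subcategories are full, contain $0$, and are closed under isomorphism. A *torsion class* is closed under quotients and extensions. A *torsion-free class* is closed under subobjects and extensions. For any class $\mathcal X$ of objects,
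$$ {}^\perp\mathcal X=\{Y:\operatorname{Hom}(Y,\mathcal X)=0\},\qquad \mathcal X^\perp=\{Y:\operatorname{Hom}(\mathcal X,Y)=0\}$$
are a torsion class and a torsion-free class respectively.

The maps $\mathbf u\mapsto\mathbf u^\perp$ and $\mathbf v\mapsto{}^\perp\mathbf v$ are mutually inverse, order-reversing bijections between torsion classes and torsion-free classes. Corresponding classes form a *torsion pair* $(\mathbf u,\mathbf v)$. Every object $E$ then has a *torsion part* $tE\subseteq E$, with $tE\in\mathbf u$ and $E/tE\in\mathbf v$. Passing to $\mathcal A^{\mathrm{op}}$ interchanges the two kinds of class. Throughout, $\operatorname{Ext}^1$ is Yoneda's.

A torsion-free class is *finitely cogenerated* if it equals $\mathsf F(\mathcal X)$ for a finite set $\mathcal X$. *Finitely generated* torsion classes are defined dually. The class $\mathsf F(\mathcal X)$ consists of the objects with a finite filtration whose factors are subobjects of members of $\mathcal X$. The following facts are immediate.

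- **(F1)** A nonzero object of $\mathsf F(\mathcal X)$ has a nonzero map to some member of $\mathcal X$.
- **(F2)** If $\mathsf F(\mathcal X)$ is finitely cogenerated, then it equals $\mathsf F(\mathcal X_0)$ for some finite $\mathcal X_0\subseteq\mathcal X$.
- **(F3)** The union of a nonempty chain of torsion-free classes is a torsion-free class. If the union is finitely cogenerated, then it is a member of the chain.

A *semibrick* is a set of bricks with no nonzero maps between distinct members. Let $\operatorname{filt}(\mathcal X)$ be the class of objects, including $0$, that have a finite filtration with factors in $\mathcal X$. By Ringel [R1, 1.2], the wide subcategories are exactly the classes $\operatorname{filt}(\mathcal S)$ with $\mathcal S$ a semibrick. Thus condition (3) says:

> Every torsion class is $\mathsf T(\mathcal S)$ for some semibrick $\mathcal S$, and every torsion-free class is $\mathsf F(\mathcal V)$ for some semibrick $\mathcal V$.

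**Lemma 1.** *Let $(\mathbf u,\mathbf v)=(\mathsf T(\mathcal S),\mathsf F(\mathcal V))$ be a torsion pair, where $\mathcal S$ and $\mathcal V$ are semibricks, and let $B\in\mathcal S$.*

*(a) Every nonzero map $g\colon X\to B$ with $X\in\mathbf u$ is epic and has kernel in $\mathbf u$.*

*(b) Every proper subobject of $B$ lies in $\mathbf v$.*

*(c) $\operatorname{Ext}^1(B,V)=0$ for all $V\in\mathcal V$.*

*Proof.* (a) Let $\mathcal C$ be the class of those $X\in\mathbf u$ for which the assertion holds. It contains $\mathcal S$, so it suffices to show that $\mathcal C$ is a torsion class.

Let $p\colon X'\to X$ be epic with $X'\in\mathcal C$, and let $g\colon X\to B$ be nonzero. Then $gp\ne0$, so $g$ is epic, and $\ker g$ is a quotient of $\ker(gp)\in\mathbf u$. Hence $X\in\mathcal C$.

Now let $X'\subseteq X$ with $X',X/X'\in\mathcal C$, and let $g\colon X\to B$ be nonzero. Either $g$ restricts to a nonzero map $g'\colon X'\to B$, or it induces a nonzero map $g''\colon X/X'\to B$. That map is epic, so $g$ is epic. In the two cases we get, respectively, exact sequences
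$$0\to\ker g'\to\ker g\to X/X'\to0,\qquad 0\to X'\to\ker g\to\ker g''\to0.$$
Hence $\ker g\in\mathbf u$ and $X\in\mathcal C$.

(b) By (a), the torsion part of a proper subobject of $B$ is zero.

(c) Let $0\to V\to E\to B\to0$ be exact. If $E$ were in $\mathbf v$, the dual of (a) would put the cokernel $B$ in $\mathbf v$, which is false. So $tE\ne0$. Since $V\in\mathbf v$, we have $tE\not\subseteq V$, so the map $tE\to B$ is nonzero. By (a) it is epic, and its kernel $tE\cap V$ lies in $\mathbf u\cap\mathbf v=0$. Thus it is an isomorphism, and the sequence splits. ∎

## 3. The key step

**Proposition 2.** *Let $(\mathbf u,\mathbf v)=(\mathsf T(\mathcal S),\mathsf F(\mathcal V))$ be a torsion pair, where $\mathcal S$ is a nonempty semibrick and $\mathcal V=\{V_i\}_{i\in I}$ is an infinite semibrick. Then some torsion-free class strictly containing $\mathbf v$ is not finitely cogenerated.*

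*Proof.* Fix $B\in\mathcal S$. The class $\mathbf f=\mathsf F(\{B\}\cup\mathcal V)$ strictly contains $\mathbf v$, so we may assume that $\mathbf f$ is finitely cogenerated. By (F2), there is a finite set $J\subseteq I$ with
$$\mathbf f=\mathsf F(\{B\}\cup\{V_j: j\in J\}).$$
We shall construct infinitely many pairwise Hom-orthogonal quotients of $B$.

*Step 1: subobjects $K_i\subseteq V_i$.* For each $i\in I$, choose $K_i\subseteq V_i$ minimal subject to $V_i/K_i\in\operatorname{filt}(B)$, allowing $K_i=V_i$. There is no epimorphism $K_i\to B$, since its kernel would contradict minimality.

We have $\operatorname{Hom}(B,V_j)=0$ for all $j$, and $\operatorname{Ext}^1(B,V_j)=0$ by Lemma 1(c). The same therefore holds with $V_i/K_i$ in place of $B$. So restriction
$$\operatorname{Hom}(V_i,V_j)\to\operatorname{Hom}(K_i,V_j)$$
is bijective for all $i,j\in I$. As $\mathcal V$ is a semibrick, it follows that $K_i\neq0$ and that
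$$\text{if } h\colon K_i\to V_j \text{ is nonzero, then } j=i \text{ and } h \text{ is monic.}\tag{$*$}$$

*Step 2: $K_i$ embeds in $B$ for $i\notin J$.* The nonzero object $K_i$ lies in $\mathbf f$, and by $(*)$ it has no nonzero map to any $V_j$ with $j\in J$. By (F1) there is a nonzero map $g_i\colon K_i\to B$.

This map is not epic, so its image lies in $\mathbf v$ by Lemma 1(b). By (F1) again, the image has a nonzero map to some $V_j$. The composite $K_i\twoheadrightarrow\operatorname{im}g_i\to V_j$ is nonzero, hence monic by $(*)$. So $g_i$ is monic, and we have an exact sequence
$$0\to K_i\to B\to Q_i\to0\qquad\text{with } 0\ne Q_i\in\mathbf u.$$
A nonzero map $Q_i\to B$ would give a nonzero endomorphism of the brick $B$ that kills $K_i\neq 0$. Hence $\operatorname{Hom}(Q_i,B)=0$, and so $\operatorname{Hom}(Q_i,\operatorname{filt}(B))=0$.

*Step 3: the $Q_i$ are pairwise orthogonal.* For distinct $i,j\in I\setminus J$, consider the exact sequences
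$$
\begin{aligned}
\operatorname{Hom}(Q_i,B)&\to\operatorname{Hom}(Q_i,Q_j)\to\operatorname{Ext}^1(Q_i,K_j),\\
\operatorname{Hom}(Q_i,V_j/K_j)&\to\operatorname{Ext}^1(Q_i,K_j)\to\operatorname{Ext}^1(Q_i,V_j),\\
\operatorname{Hom}(K_i,V_j)&\to\operatorname{Ext}^1(Q_i,V_j)\to\operatorname{Ext}^1(B,V_j).
\end{aligned}
$$
The three left-hand terms vanish by Step 2 and $(*)$. Thus $\operatorname{Hom}(Q_i,Q_j)$ embeds in $\operatorname{Ext}^1(B,V_j)=0$.

*Step 4: conclusion.* Choose distinct $i_1,i_2,\ldots\in I\setminus J$ and put $\mathbf v_n=\{Q_{i_m}:m\ge n\}^\perp$. These torsion-free classes contain $\mathbf v$, because the $Q_i$ lie in $\mathbf u$. They form a strictly ascending chain, because $Q_{i_n}\in\mathbf v_{n+1}\setminus\mathbf v_n$. Their union strictly contains $\mathbf v$, and by (F3) it is not finitely cogenerated. ∎

## 4. Proof of the theorem

**(3)⇒(1).** We first show that every torsion-free class is finitely cogenerated. Otherwise, by (F3) and Zorn's lemma, there is a torsion-free class $\mathbf v$ maximal among those that are not. Use (3) to write
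$${}^\perp\mathbf v=\mathsf T(\mathcal S),\qquad \mathbf v=\mathsf F(\mathcal V)$$
with semibricks $\mathcal S$ and $\mathcal V$. Then $\mathcal V$ is infinite. The class $\mathcal A$ is cogenerated by its finitely many simple objects, so $\mathbf v\ne\mathcal A$, and hence $\mathcal S$ is nonempty. Proposition 2 now contradicts the maximality of $\mathbf v$.

By (F3), torsion-free classes therefore satisfy the ascending chain condition. The hypotheses are self-dual, so torsion classes do too. Taking perpendicular classes, we see that both kinds of class satisfy the descending chain condition.

Suppose that $\mathcal A$ has infinitely many bricks. Consider all pairs consisting of a torsion class $\mathbf t$ and a torsion-free class $\mathbf f$ such that $\mathbf t\cap\mathbf f$ contains infinitely many bricks. One such pair is $(\mathcal A,\mathcal A)$. By the descending chain conditions, we may choose a pair that is minimal under componentwise inclusion. Let $X$ be a nonzero object of least length in $\mathbf t\cap\mathbf f$. Since
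$$\mathbf t\cap{}^\perp X\subsetneq\mathbf t\qquad\text{and}\qquad\mathbf f\cap X^\perp\subsetneq\mathbf f,$$
only finitely many bricks of $\mathbf t\cap\mathbf f$ lie in ${}^\perp X$ or in $X^\perp$. So there is a brick $Y\in\mathbf t\cap\mathbf f$, not isomorphic to $X$, with nonzero maps $a\colon Y\to X$ and $b\colon X\to Y$. The image of $a$ lies in $\mathbf t\cap\mathbf f$, so $a$ is epic by the choice of $X$. Then $ba$ is a nonzero endomorphism of the brick $Y$, hence invertible. So $a$ is also monic, and $Y\cong X$, a contradiction.

**(1)⇒(2)** is clear.

**(2)⇒(3).** Let $\mathbf u$ be a torsion class. Call a nonzero object of $\mathbf u$ *minimal* if it has no nonzero proper subobject in $\mathbf u$. By induction on length, every object of $\mathbf u$ has a filtration with minimal factors. A nonzero map between minimal objects is epic, since its image lies in $\mathbf u$. In particular, minimal objects are bricks, so their lengths are bounded.

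Let $\mathcal S$ be a set of representatives of the minimal objects that are not proper quotients of minimal objects. A nonzero map between members of $\mathcal S$ is epic, hence an isomorphism, so $\mathcal S$ is a semibrick. Every minimal object $X$ is a quotient of a member of $\mathcal S$: take a minimal object of greatest length that maps onto $X$. Therefore $\mathbf u=\mathsf T(\mathcal S)$. The assertion for torsion-free classes is dual. ∎
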